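\documentclass[10pt]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Harnack estimates for parabolic De Giorgi classes in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal growth of the Harnack constant for parabolic De Giorgi classes of order $p>1$, jointly in the structural constant $\gamma$ and in the time lag $\theta$. The setting is a metric space with a doubling measure and a Poincar\'e inequality. For $p=2$ the constant is $\exp(C(\gamma\log\gamma+\gamma^2\theta+1/\theta))$, and Euclidean examples show that each term is needed. We also obtain the optimal weak Harnack and H\"older exponents. The space need not be complete, and no energy estimate involving initial values is assumed.
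\end{abstract}

\maketitle

{\small\noindent{\it MSC:} 30L99, 31E05, 35B65, 35K10.
{\it Keywords:} De Giorgi class; doubling measure; Harnack inequality; H\"older exponent; Poincar\'e inequality; sharp constants.}

\section{Introduction}

This paper concerns the size of the constants in the regularity theory of parabolic De Giorgi classes. These classes are defined by energy estimates for the truncations $(u-k)_\pm$, in which a structural constant $\gamma$ multiplies the term produced by a spatial cut-off. We work in a metric space with a doubling measure and a weak $(1,p)$-Poincar\'e inequality, $1<p<\infty$. Our main result, Theorem~\ref{Harnack}, gives for nonnegative members of the class of order $p$
\begin{equation}\label{main}
u(x_0,t_0)\le \exp\Big(C\big(\gamma^{\frac1{p-1}}\log\gamma+\gamma^{\frac p{p-1}}\theta+\theta^{-\frac1{p-1}}\big)\Big)\inf_{B_\rho(x_0)}u(\cdot,t_0+\theta\rho^p),
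\end{equation}
with $C$ independent of $\gamma\ge2$ and $\theta>0$. We also prove a weak Harnack inequality with exponent $c\gamma^{-1/(p-1)}$ and H\"older continuity with exponent $\exp(-C\gamma^{1/(p-1)})$. By Theorem~\ref{sharp}, all three estimates are optimal, up to the values of $c$ and $C$, in $\R^n$ for every $n\ge2$ and every $p$.

Harnack's inequality for elliptic De Giorgi classes is due to DiBenedetto--Trudinger \cite{DT}, and in metric spaces to Kinnunen--Shanmugalingam \cite{KS}. The parabolic classes originate in \cite{LSU}. For them the inequality was proved in $\R^n$ by Wang \cite{Wang} and Gianazza--Vespri \cite{GV}; see also Liao \cite{Liao} and, for a quantitative proof of H\"older continuity, Guerand \cite{Guerand}. Our starting point is the theorem of Kinnunen--Marola--Miranda--Paronetto \cite[Theorem 5.7]{KMMP}, which treats $p=2$ in complete metric spaces. Later work in that setting includes Masson--Siljander \cite{MS} on H\"older continuity for classes modelled on the $p$-Laplacian and Marola--Masson \cite{MM} on minimizers. Elenius--Kinnunen \cite{EK} have recently characterized doubling and the Poincar\'e inequality by a Harnack inequality for Trudinger's equation. We know of no earlier determination of the growth in $\gamma$, even for elliptic classes in $\R^n$.

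For linear equations the corresponding question is settled. If the coefficients are symmetric with eigenvalues in $[1,\gamma]$, then the energy estimates hold with a constant comparable to $\gamma$. The Harnack constant is $\exp(C\gamma)$ in the parabolic case with unit time lag, by Moser \cite{Moser}, and $\exp(C\sqrt\gamma)$ in the elliptic case, by Bombieri--Giusti \cite{BG}. Guerra \cite{Guerra} has shown that the resulting elliptic H\"older exponent $\exp(-C\sqrt\gamma)$ is optimal for $n\ge3$. For De Giorgi classes these three quantities turn out to be $\exp(C\gamma^2)$, $\exp(C\gamma\log\gamma)$ and $\exp(-C\gamma)$. Thus the classes are quantitatively less regular than solutions.

Our hypotheses are also weaker than those of \cite{KMMP}. We use neither completeness nor the self-improvement of the gradient exponent in the Poincar\'e inequality. Moreover, the proofs in \cite{KMMP,Liao} carry positivity forward in time by an energy estimate with initial values, and we do not assume one. In particular, the Harnack and H\"older estimates hold in the larger class called $\mathfrak A_p$ in \cite{Liao}.

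The proof rests on the observation that $z=-\gamma^{-1/(p-1)}\log u$ satisfies level set estimates which, after a change of time scale, do not contain $\gamma$. Logarithmic estimates in De Giorgi classes appear in DiBenedetto--Gianazza \cite{DG} and in \cite{Liao}. We combine them with expansion of positivity in the spirit of DiBenedetto \cite{Dib} and with the covering method of Krylov--Safonov \cite{KrS}, using stacked cylinders as in \cite{IS}. Two questions are left open. We do not optimize the dependence on the second constant $\kappa$ in Definition~\ref{defDG}, which is an absolute constant for the classes of \cite{KMMP}. We also do not know whether the first term in \eqref{main} is optimal on the real line.

Section~\ref{secPrel} collects the facts about the space, and Section~\ref{secDG} introduces the classes. Local boundedness is proved in Section~\ref{secBdd} and the main estimates in Section~\ref{secHarnack}. Section~\ref{secSharp} contains the examples.

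\section{Preliminaries}\label{secPrel}

Throughout, $1<p<\infty$ and $(X,d)$ is a metric space with a Borel measure $\mu$ such that $0<\mu(B_{2r}(x))\le c_d\,\mu(B_r(x))<\infty$ for all open balls. With $N=\log_2c_d$ we then have $\mu(B_r(y))\ge c(r/R)^N\mu(B_R(x))$ for $y\in B_R(x)$ and $r\le R$. We assume the weak $(1,p)$-Poincar\'e inequality
\begin{equation}\label{PI}
\fint_{B_r}|f-f_{B_r}|\,d\mu\le C_P\,r\Big(\fint_{B_{\Lambda r}}g^p\,d\mu\Big)^{1/p},\qquad \Lambda\ge1,
\end{equation}
for integrable $f$ and its upper gradients $g$. By cutting off, it also applies to $f\in N^{1,p}(B_{\Lambda r})$. Here $N^{1,p}$ is the Newtonian space, and $g_f$ denotes the minimal $p$-weak upper gradient. We use the locality of $g_f$ and the chain and product rules from \cite[Chapter 2]{BB}. For $E\subset X\times\R$ we write $|E|=\mu\otimes\mathcal L^1(E)$.

Until Section~\ref{secSharp}, the positive constants $c,C$ depend only on the \emph{data}: $p$, $c_d$, $C_P$, $\Lambda$, and the number $\kappa$ of Definition~\ref{defDG}. They never depend on $\gamma$.

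By \cite[Theorem 5.1]{HK} or \cite[Theorem 4.21]{BB}, there is $q>p$, depending on $p$ and $c_d$, such that \eqref{PI} holds with the $L^q$ mean on the left, if $C_P$ is replaced by $C$ and $\Lambda$ by $5\Lambda$. Completeness is not needed for this. We set $\chi=1-p/q$.

\begin{lemma}\label{FK}
Let $B_r\subset B_{r'}\subset B_R$ be concentric, $r<r'\le R$, and let $f\in N^{1,p}(B_{r'})$. Then
\[
\int_{B_r}|f|^p\,d\mu\le CR^p\Big(\frac{\mu(\{f\ne0\}\cap B_{r'})}{\mu(B_R)}\Big)^{\chi}\int_{B_{r'}}\Big(g_f^p+\frac{|f|^p}{(r'-r)^p}\Big)d\mu .
\]
\end{lemma}

\begin{proof}
Let $0\le\eta\le1$ be $2/(r'-r)$-Lipschitz, equal to $1$ on $B_r$ and to $0$ outside $B_{(r+r')/2}$. For $h=\eta f$ the improved Poincar\'e inequality gives
\[
\Big(\fint_{B_R}|h|^q\,d\mu\Big)^{p/q}\le C\fint_{B_R}(R^pg_h^p+|h|^p)\,d\mu .
\]
Now use H\"older's inequality on $\{h\neq0\}$ and the product rule.
\end{proof}

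The next lemma is the discrete part of the standard proof of quasiconvexity; compare \cite[Proposition 4.4]{HK}.

\begin{lemma}\label{chain}
Let $x,y\in B_2(x_0)$ and $0<r\le1$. There are points $y=y_0,y_1,\dots,y_n=x$ in $U=B_{4\Lambda}(x_0)$ with $d(y_{i-1},y_i)<r$ and $n\le C_1/r$, where $C_1$ depends only on the data.
\end{lemma}

\begin{proof}
For $w\in U$ let $F(w)\in[0,\infty]$ be the infimum of the lengths $\sum d(w_{i-1},w_i)$ of chains in $U$ from $y$ to $w$ with steps shorter than $r/2$. For $K>0$ the function $f=\min\{F,K\}$ is locally $1$-Lipschitz, so $1$ is an upper gradient of $f$ in $U$. Apply \eqref{PI} on $B_3(x_0)$ and on the balls $B_{2^{-j}}(x)$, $j\ge0$. Telescoping gives $|f(x)-f_{B_3(x_0)}|\le C$, and the same holds at $y$. Since $f(y)=0$ and $K$ is arbitrary, $F(x)\le C$. Take a chain of length at most $C+1$. Keep its endpoints, and keep an intermediate point whenever the length travelled since the last kept point reaches $r/2$.
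\end{proof}

Finally we recall \cite[Lemma 7.1]{Giusti}.

\begin{lemma}\label{iter}
If $Y_j\ge0$, $Y_{j+1}\le Ab^jY_j^{1+\chi}$ with $A>0$, $b>1$, and $Y_0\le A^{-1/\chi}b^{-1/\chi^2}$, then $Y_j\to0$.
\end{lemma}

\section{Parabolic De Giorgi classes}\label{secDG}

All our statements are local, so we take a bounded open set $\Omega\subset X$ and a bounded open interval $I$.

\begin{definition}\label{defDG}
Let $\gamma\ge2$ and $\kappa\ge1$. A function $u\in L^p(I;N^{1,p}(\Omega))$ belongs to $DG_p^\pm(\Omega\times I;\gamma,\kappa)$ if, for every $k\in\R$, the truncation $v=(u-k)_\pm$ satisfies
\begin{equation}\label{DG}
\esssup_{\tau<t<s_2}\int_{B_r}v^p\,d\mu+\int_\tau^{s_2}\!\!\int_{B_r}g_v^p\,d\mu\,dt
\le\Big(\frac{\gamma}{(R-r)^p}+\frac{\kappa}{\tau-s_1}\Big)\int_{s_1}^{s_2}\!\!\int_{B_R}v^p\,d\mu\,dt
\end{equation}
for all concentric balls $B_r\subset B_R\subset\Omega$, $r<R$, and all $s_1<\tau<s_2$ with $(s_1,s_2)\subset I$. We put $DG_p=DG_p^+\cap DG_p^-$.
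\end{definition}

For $\kappa=\gamma$ this is the class $\mathfrak A_p$ of \cite{Liao}, with balls in place of cubes.

\begin{remark}\label{contain}
The class $DG(\Omega,T,\gamma)$ of \cite[Definition 3.1]{KMMP} is locally contained in $DG_2$ with constants $(12\gamma,18)$. Indeed, the case $\alpha=1$ of that definition says the following. If $(2a-b,b)\subset(0,T)$ and $a'=a+(1-r/R)^2(b-a)$, then
\[
\sup_{a'<t<b}\int_{B_r}v^2\,d\mu+\int_{a'}^b\!\int_{B_r}g_v^2\,d\mu\,dt\le\int_{B_R}v^2(\cdot,a)\,d\mu+\frac{\gamma}{(R-r)^2}\int_a^b\!\int_{B_R}v^2\,d\mu\,dt .
\]
Given $s_1<\tau<s_2$, put $h=(\tau-s_1)/6$. Use this estimate with $\max\{r,R/2\}$ in place of $r$, with $b\in(\tau,s_2]$ and with $a\in(b-3h,b-2h)$. Then $a'<b-h$ and $2a-b>s_1$. Averaging over $a$ bounds the left side, taken over $(b-h,b)$, by
\[
\Big(\frac1h+\frac{4\gamma}{(R-r)^2}\Big)\int_{b-3h}^b\!\int_{B_R}v^2\,d\mu\,dt .
\]
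Summing over $b=s_2-jh>\tau$, $j\ge0$, gives \eqref{DG}, since the intervals $(b-3h,b)$ overlap at most three times.
\end{remark}

We shall write
\[
L=\gamma^{1/(p-1)},\qquad Q_r(x,t)=B_r(x)\times(t-r^p/\gamma,\,t).
\]
The lemmas and propositions of Sections~\ref{secBdd} and~\ref{secHarnack} are stated in \emph{normalized time}, that is, for $u(x,t/\gamma)$ in place of $u$. The theorems are stated in the original time. In normalized time $Q_r(x,t)=B_r(x)\times(t-r^p,t)$, and \eqref{DG} reads
\begin{equation}\label{DGn}
\esssup_{\tau<t<s_2}\int_{B_r}v^p\,d\mu+\frac1\gamma\int_\tau^{s_2}\!\!\int_{B_r}g_v^p\,d\mu\,dt
\le H\int_{s_1}^{s_2}\!\!\int_{B_R}v^p\,d\mu\,dt,
\end{equation}
where $H=(R-r)^{-p}+\kappa/(\tau-s_1)$. Replacing $d$ by $d/\rho$ and $t$ by $(t-t_0)/\rho^p$ changes neither $\gamma$ nor the data.

\section{Parabolic De Giorgi classes and local boundedness}\label{secBdd}

What matters in the following standard estimate is that the constant is a power of $\gamma$.

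\begin{prop}\label{bdd}
Let $u\in DG_p^+(\Omega\times I;\gamma,\kappa)$, $k\in\R$ and $Q_R=Q_R(y,s)\subset\Omega\times I$. Then
\[
\esssup_{Q_{R/2}}\,(u-k)_+^p\le C\gamma^{1/\chi}\fint_{Q_R}(u-k)_+^p\,d\mu\,dt .
\]
\end{prop}

\begin{proof}
Assume $k=0$. For $K>0$ let $r_j=R/2+2^{-j-1}R$, $k_j=K(1-2^{-j})$ and
\[
Y_j=\frac1{K^p|Q_R|}\iint_{Q_{r_j}}(u-k_j)_+^p\,d\mu\,dt .
\]
Put $r'=(r_j+r_{j+1})/2$ and $f=(u-k_{j+1})_+$. We use \eqref{DGn} with radii $r'<r_j$ and times $s-r_j^p<s-r_{j+1}^p<s$, so that $H\le C2^{jp}R^{-p}$. At the level $k_j$, together with Chebyshev's inequality, it gives
\[
\mu(\{f(\cdot,t)\ne0\}\cap B_{r'})\le C4^{jp}Y_j\,\mu(B_R)\quad\text{for a.e. }t\in(s-r_{j+1}^p,s).
\]
At the level $k_{j+1}$ it bounds the integral of $g_f^p$ over $B_{r'}\times(s-r_{j+1}^p,s)$ by $C\gamma2^{jp}K^pY_j\mu(B_R)$. Integrating Lemma~\ref{FK} in time we get $Y_{j+1}\le C\gamma8^{jp}Y_j^{1+\chi}$. By Lemma~\ref{iter}, $u\le K$ a.e.\ in $Q_{R/2}$ as soon as $Y_0\le c\gamma^{-1/\chi}$.
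\end{proof}

\section{Expansion of positivity and Harnack inequality}\label{secHarnack}

Let $\Psi(T)=T+T^{-1/(p-1)}$ for $T>0$, and note that $\Psi\ge1$. The estimates of this section are derived from the following proposition.

\begin{prop}\label{growth}
There is $C_0\ge2$, depending only on the data, with the following property. Let $\rho,\Theta>0$, and let $u\ge0$ belong to $DG_p^-$ on $B_{5\Lambda\rho}(x_0)\times(t_0-2\rho^p,t_0+\Theta\rho^p)$. If $k,\delta>0$ and
\[
|\{u\ge k\}\cap Q_\rho(x_0,t_0)|\ge\delta\,|Q_\rho(x_0,t_0)|,
\]
then
\[
u\ge k\,\delta^{C_0L}e^{-C_0L\Psi(\Theta)}\quad\text{a.e. in }B_\rho(x_0)\times(t_0+\tfrac12\Theta\rho^p,\,t_0+\Theta\rho^p).
\]
\end{prop}

We prepare the proof with five lemmas. In all of them $u\ge0$ belongs to $DG_p^-(\Omega\times I;\gamma,\kappa)$, $\ell\in\R$, and
\[
z=-L^{-1}\log u\in(-\infty,\infty].
\]
The first lemma removes $\gamma$ from the problem.

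\begin{lemma}\label{log}
Let the balls, the times and $H$ be as in \eqref{DGn}, and let $A=\{z>\ell\}\cap(B_R\times(s_1,s_2))$. If $0<\delta\le1\le m$ and $f=\min\{(z-\ell)_+,m\}$, then
\begin{align}
\esssup_{\tau<t<s_2}\mu(\{z(\cdot,t)>\ell+\delta\}\cap B_r)&\le(2/\delta)^pH|A|,\label{log1}\\
\int_\tau^{s_2}\!\!\int_{B_r}g_f^p\,d\mu\,dt&\le2e^p\,mH|A|.\label{log2}
\end{align}
\end{lemma}

\begin{proof}
Let $k_j=e^{-L\ell-j}$ for $j\ge0$. Since $u\ge0$, the right side of \eqref{DGn} for $v=(u-k_j)_-$ is at most $Hk_j^p|A|$. Where $z>\ell+\delta$ we have $(u-k_0)_-\ge k_0(1-e^{-L\delta})\ge k_0\delta/2$. This proves \eqref{log1}.

The function $f$ is a Lipschitz function of $u$. By the chain rule, $g_f\le g_u/(Lu)$ where $k_0e^{-Lm}<u<k_0$, and $g_f=0$ a.e.\ elsewhere. Splitting into the sets $\{k_{j+1}\le u<k_j\}$, we obtain
\[
g_f^p\le\sum_{0\le j<Lm}\Big(\frac e{Lk_j}\Big)^pg_{(u-k_j)_-}^p\quad\text{a.e.}
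\]
There are at most $2Lm$ terms, and the integral of each is at most $e^pL^{-p}\gamma H|A|$. As $\gamma=L^{p-1}$, \eqref{log2} follows.
\end{proof}

\begin{lemma}\label{mass}
There is $\nu\in(0,1)$, depending only on the data, such that the following holds. Let $B_R\times(s_1,s_2)\subset\Omega\times I$ and $s_1+4^{-p-1}R^p\le\tau<s_2$. If
\[
|\{z>\ell\}\cap(B_R\times(s_1,s_2))|\le\nu R^p\mu(B_R),
\]
then $z\le\ell+1$ a.e.\ in $B_{R/2}\times(\tau,s_2)$.
\end{lemma}

\begin{proof}
Let $r_j=R/2+2^{-j-1}R$, $\tau_j=\tau-2^{-j}(\tau-s_1)$, $\ell_j=\ell+1-2^{-j}$ and
\[
Y_j=\frac{|\{z>\ell_j\}\cap(B_{r_j}\times(\tau_j,s_2))|}{R^p\mu(B_R)} .
\]
Put $r'=(r_j+r_{j+1})/2$, $\delta=2^{-j-2}$ and $f=\min\{(z-\ell_j-\delta)_+,1\}$. Apply Lemma~\ref{log} with radii $r'<r_j$ and times $\tau_j<\tau_{j+1}<s_2$, so that $H\le C2^{jp}R^{-p}$. By \eqref{log1},
\[
\mu(\{f(\cdot,t)\neq0\}\cap B_{r'})\le C4^{jp}Y_j\,\mu(B_R)\quad\text{for a.e. }t\in(\tau_{j+1},s_2).
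\]
By \eqref{log2} at the level $\ell_j+\delta$, and since $f\le1$,
\[
\int_{\tau_{j+1}}^{s_2}\!\int_{B_{r'}}\Big(g_f^p+\frac{f^p}{(r'-r_{j+1})^p}\Big)d\mu\,dt\le C2^{jp}Y_j\,\mu(B_R).
\]
Since $f\ge\delta$ where $z>\ell_{j+1}$, Lemma~\ref{FK} yields $Y_{j+1}\le C16^{jp}Y_j^{1+\chi}$. Lemma~\ref{iter} completes the proof.
\end{proof}

The next lemma replaces the energy estimate with initial values. A sufficiently short extension of a cylinder has small measure, so Lemma~\ref{mass} applies to the extended cylinder.

\begin{lemma}\label{expand}
Let $T>0$ and $B_{8\Lambda r}(x)\times(s-r^p,s+T)\subset\Omega\times I$. If $z\le\ell$ a.e.\ in $Q_r(x,s)$, then
\[
z\le\ell+C(1+T/r^p)\quad\text{a.e. in }B_{2r}(x)\times(s,s+T).
\]
\end{lemma}

\begin{proof}
All balls are centered at $x$. Suppose first that $T\le\nu r^p$. Lemma~\ref{mass} in $B_r\times(s-r^p,s+T)$ gives $z\le\ell+1$ a.e.\ in $B_{r/2}\times I'$, where $I'=(s-r^p/2,s+T)$.

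Let $m\ge1$ and $f=\min\{(z-\ell-1)_+,m\}$. For a.e.\ $t\in I'$ the function $f(\cdot,t)$ vanishes a.e.\ in $B_{r/2}$. Hence, by doubling and \eqref{PI},
\[
f_{B_{4r}}\le C\fint_{B_{4r}}|f-f_{B_{4r}}|\,d\mu\le Cr\Big(\fint_{B_{4\Lambda r}}g_f^p\,d\mu\Big)^{1/p}.
\]
Estimate \eqref{log2}, with radii $4\Lambda r<8\Lambda r$ and times $s-r^p<s-r^p/2<s+T$, gives $\int_{I'}\fint_{B_{4\Lambda r}}g_f^p\,d\mu\,dt\le Cm$. Integrating in time and using H\"older's inequality, we find
\[
m\,|\{z>\ell+1+m\}\cap(B_{4r}\times I')|\le Cm^{1/p}r^p\mu(B_{4r}).
\]
Fix $m$, depending only on the data, with $Cm^{1/p-1}\le\nu$. Lemma~\ref{mass} with $R=4r$ then shows that $z\le\ell+m+2$ a.e.\ in $B_{2r}\times(s-r^p/4,s+T)$.

In particular the hypothesis holds in $Q_r(x,s+T)$ with $\ell+m+2$ in place of $\ell$. A general $T$ is therefore reached in $\lceil T/(\nu r^p)\rceil$ steps.
\end{proof}

Set $\sigma(T)=c_0\min\{1,T^{1/(p-1)}\}$, where $c_0\le1/8$ is fixed so that $(C_1+2)c_0^{p-1}\le1$, with $C_1$ from Lemma~\ref{chain}. Then
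\begin{equation}\label{sigma}
\sigma(T)^p\le\min\{1,T\},\qquad \frac1{\sigma(T)}+\frac T{\sigma(T)^p}\le C\Psi(T).
\end{equation}

\begin{lemma}\label{propagate}
Let $y\in B_2(x_0)$, $0<T<T'\le3T$, $0<r\le\sigma(T)$ and $B_{5\Lambda}(x_0)\times(s-r^p,s+T')\subset\Omega\times I$. If $z\le\ell$ a.e.\ in $Q_r(y,s)$, then
\[
z\le\ell+C\big(\log(1/r)+\Psi(T)\big)\quad\text{a.e. in }B_1(x_0)\times(s+T,s+T').
\]
\end{lemma}

\begin{proof}
Choose $j\ge0$ so that $\varrho=2^jr$ lies in $(\sigma(T)/2,\sigma(T)]$. Apply Lemma~\ref{expand} successively with radii $2^{i-1}r$ and durations $(2^ir)^p$, $i=1,\dots,j$. This gives $z\le\ell+Cj$ a.e.\ in $Q_\varrho(y,s')$ for some $s'\in[s,s+2\varrho^p]$.

Let $x\in B_1(x_0)$. Join $y$ to $x$ by a chain $y_0,\dots,y_n$ from Lemma~\ref{chain}, with steps shorter than $\varrho$ and $n\le C_1/\varrho$. We have
\[
B_\varrho(y_i)\subset B_{2\varrho}(y_{i-1}),\qquad B_{8\Lambda\varrho}(y_i)\subset B_{5\Lambda}(x_0),\qquad (n+2)\varrho^p\le(C_1+2)\varrho^{p-1}\le T .
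\]
Thus $n$ applications of Lemma~\ref{expand}, each of duration $\varrho^p$, give $z\le\ell+C(j+n)$ a.e.\ in $Q_\varrho(x,s'')$ for some $s''\le s+T$. One more application gives $z\le\ell+C(j+n+1+T/\varrho^p)$ a.e.\ in $B_\varrho(x)\times(s+T,s+T')$. Countably many balls $B_\varrho(x)$ cover $B_1(x_0)$, and the claim follows from \eqref{sigma}.
\end{proof}

The last lemma is the covering argument.

\begin{lemma}\label{ink}
There is $M\ge1$, depending only on the data, with the following property. Let $r>0$, let $0<|E|<\infty$, and suppose that $z\le\ell$ a.e.\ in $E$. Assume that
\[
B_{8\Lambda r}(x)\times(t-r^p,t+(2M+1)r^p)\subset\Omega\times I\quad\text{for all }(x,t)\in E.
\]
Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $z\le\ell+1$ a.e.\ in $Q_{r/2}(x,t+r^p)$ for some $(x,t)\in E$.
\item[(b)] There is an open set $E'\subset\bigcup_{(x,t)\in E}B_r(x)\times(t,t+(2M+1)r^p)$ such that $|E'|\ge(1+1/M)|E|$ and $z\le\ell+C$ a.e.\ in $E'$.
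\end{enumerate}
\end{lemma}

\begin{proof}
The cylinders $K_\varrho(x,t)=B_\varrho(x)\times(t-\varrho^p,t+\varrho^p)$ are the balls of the metric $\max\{d(x,y),|t-s|^{1/p}\}$, for which the product measure is doubling. So the Lebesgue differentiation theorem and the $5r$-covering lemma apply to them \cite[Chapter 1]{Hei}. For $(x,t)\in E$ and $\varrho\le r$, call $K_\varrho(x,t)$ \emph{full} if $|K_\varrho(x,t)\setminus E|\le\frac\nu2|K_\varrho(x,t)|$. In that case Lemma~\ref{mass} gives
\begin{equation}\label{full}
z\le\ell+1\quad\text{a.e. in }Q_{\varrho/2}(x,t+\varrho^p).
\end{equation}
If some $K_r(x,t)$ is full, we have (a). Assume that none is.

For each density point $(x,t)\in E$ of $E$, let $\varrho=\varrho(x,t)$ be the largest of the radii $r/2,r/4,\dots$ for which $K_\varrho(x,t)$ is full. Then $K_{2\varrho}(x,t)$ is not full. The union $G$ of the cylinders $K_{2\varrho}(x,t)$ contains almost all of $E$. Choose disjoint ones $K^i$ among them whose fivefold dilates cover $G$. Then
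\[
|G|\le C\sum_i|K^i|\le\frac{2C}\nu\sum_i|K^i\setminus E|\le\frac{2C}\nu|G\setminus E|,
\]
and therefore $|E|\le(1-c)|G|$. Fix $M$ with $(1-c)(1+1/M)^2\le1$.

Write $K_{2\varrho}(x,t)=B_{2\varrho}(x)\times(a-h,a)$, with $a=t+(2\varrho)^p$ and $h=2(2\varrho)^p$. Let $E'$ be the union of the corresponding stacks $B_{2\varrho}(x)\times(a,a+Mh)$. Starting from \eqref{full}, Lemma~\ref{expand} gives $z\le\ell+C$ a.e.\ in $Q_\varrho(x,t+2\varrho^p)$. Since $t+2\varrho^p<a$, a second application gives such a bound in the stack. Countably many stacks cover $E'$, so $z\le\ell+C$ a.e.\ in $E'$.

Finally, fix $y\in X$ and let $(a_1,a_2)$ be a component of the section of $E'$ over $y$. If $(a,a+Mh)\subset(a_1,a_2)$, then $(a-h,a)\subset(a_1-(a_2-a_1)/M,\,a_2)$. Summing over components and integrating in $y$, we get $|G|\le(1+1/M)|E'|$. By the choice of $M$, this proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
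We may assume $\rho=1$ and $t_0=0$. Write $Q_1=Q_1(x_0,0)$, $k=e^{-L\ell}$ and $E_0=\{z\le\ell\}\cap Q_1$. Let $J$ be the least integer with $(1+1/M)^J\delta>2c_d$, so that $1\le J\le C(1+\log(1/\delta))$. Put
\[
r=\frac{\sigma(\Theta/4)}{(2M+1)J}.
\]
Then $Jr\le1/8$ and $J(2M+1)r^p\le\min\{1,\Theta/4\}$.

Apply Lemma~\ref{ink} to $E_0$ with this $r$. As long as alternative (b) occurs, put $E_{j+1}=E_j'$ and apply the lemma again. Inductively,
\[
E_j\subset B_{1+jr}(x_0)\times(-1,\,j(2M+1)r^p),\qquad |E_j|\ge(1+1/M)^j\delta|Q_1|,
\]
and $z\le\ell+Cj$ a.e.\ in $E_j$. The inclusion shows that the lemma is applicable for $j<J$. The set $E_J$ cannot exist, because it would lie in $B_2(x_0)\times(-1,1)$, whose measure is at most $2c_d|Q_1|$. Hence (a) occurs for some $j<J$. That is, $z\le\ell+CJ$ a.e.\ in $Q_{r/2}(y,s)$ for some $y\in B_2(x_0)$ and $s\in(-1,\Theta/4]$.

Now take $T=\Theta/2-s$ and $T'=\Theta-s$. Then $\Theta/4\le T\le1+\Theta$, $T'\le3T$ and $r/2\le\sigma(T)$. Moreover $\Psi(T)\le C\Psi(\Theta)$ and, by \eqref{sigma}, $\log(2/r)\le C(J+\Psi(\Theta))$. Lemma~\ref{propagate} gives
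\[
z\le\ell+C\big(\log(1/\delta)+\Psi(\Theta)\big)\quad\text{a.e. in }B_1(x_0)\times(\Theta/2,\Theta),
\]
which is the assertion.
\end{proof}

We return to the original time variable. For $\rho,\theta>0$ let
\[
D=B_{5\Lambda\rho}(x_0)\times(t_0-2\rho^p/\gamma,\,t_0+\theta\rho^p),\qquad
W=B_\rho(x_0)\times(t_0+\tfrac12\theta\rho^p,\,t_0+\theta\rho^p).
\]
In normalized time the lag is $\Theta=\gamma\theta$, and
\begin{equation}\label{LPsi}
L\Psi(\Theta)=\gamma^{\frac p{p-1}}\theta+\theta^{-\frac1{p-1}} .
\end{equation}

\begin{theorem}[Weak Harnack inequality]\label{weak}
Let $u\in DG_p^-(D;\gamma,\kappa)$ be nonnegative, and let $\varepsilon=(2C_0)^{-1}\gamma^{-1/(p-1)}$. Then
\[
\Big(\fint_{Q_\rho(x_0,t_0)}u^\varepsilon\,d\mu\,dt\Big)^{1/\varepsilon}\le\exp\Big(C\big(\gamma^{\frac p{p-1}}\theta+\theta^{-\frac1{p-1}}\big)\Big)\essinf_Wu .
\]
\end{theorem}

\begin{proof}
Let $K=e^{C_0L\Psi(\Theta)}\essinf_Wu$. By Proposition~\ref{growth}, $|\{u\ge k\}\cap Q_\rho|\le(K/k)^{2\varepsilon}|Q_\rho|$ for all $k>0$. Integrating the distribution function gives $\fint_{Q_\rho}u^\varepsilon\le2K^\varepsilon$. Since $2^{1/\varepsilon}\le e^{CL\Psi(\Theta)}$, the claim follows from \eqref{LPsi}.
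\end{proof}

We can now prove the main result.

\begin{theorem}[Parabolic Harnack inequality]\label{Harnack}
Let $1<p<\infty$, $\gamma\ge2$ and $\rho,\theta>0$, and let $u\in DG_p(D;\gamma,\kappa)$ be nonnegative. Then
\[
\esssup_{Q_{\rho/2}(x_0,t_0)}u\le\exp\Big(C\big(\gamma^{\frac1{p-1}}\log\gamma+\gamma^{\frac p{p-1}}\theta+\theta^{-\frac1{p-1}}\big)\Big)\essinf_Wu,
\]
where $C$ depends only on $p$, $\kappa$, $c_d$ and the constants in \eqref{PI}.
\end{theorem}

\begin{proof}
We use normalized time, with $\rho=1$ and $t_0=0$, and write $Q_r=Q_r(x_0,0)$. Let $\mathcal M(r)=\esssup_{Q_r}u$. By Proposition~\ref{bdd}, applied in cylinders of radius $1$ inside $B_2(x_0)\times(-2,0)$, we have $\mathcal M(1)<\infty$. Define
\[
\beta=C_0L(N+p)\ge2,\qquad S=\sup_{1/2\le r<1}(1-r)^\beta\mathcal M(r).
\]
We may assume $S>0$.

\emph{Step 1.} Choose $r\in[1/2,1)$ with $(1-r)^\beta\mathcal M(r)>S/2$. Put $k=\mathcal M(r)/2$ and $h=(1-r)/\beta$. Since $(1-1/\beta)^{-\beta}\le4$,
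\[
\mathcal M(r+h)\le S(1-r)^{-\beta}(1-1/\beta)^{-\beta}\le16k .
\]
Countably many cylinders $Q_{h/2}(y,s)$, with $y\in B_r(x_0)$ and $-r^p<s\le0$, cover $Q_r$. In one of them $\esssup u>3k/2$. As $Q_h(y,s)\subset Q_{r+h}$, Proposition~\ref{bdd} gives
\[
(k/2)^p\le C\gamma^{1/\chi}(16k)^p\,\frac{|\{u>k\}\cap Q_h(y,s)|}{|Q_h(y,s)|}.
\]
By doubling, $|\{u>k\}\cap Q_1|\ge c\gamma^{-1/\chi}h^{N+p}|Q_1|$.

\emph{Step 2.} Proposition~\ref{growth} and the choice of $\beta$ give
\[
\essinf_Wu\ge k\,h^\beta\,(c\gamma^{-1/\chi})^{C_0L}e^{-C_0L\Psi(\Theta)} .
\]
Here $kh^\beta\ge\frac14S\beta^{-\beta}\ge\frac14(2\beta)^{-\beta}\mathcal M(1/2)$, and $\beta\log(2\beta)\le CL\log\gamma$. Hence
\[
\mathcal M(1/2)\le\exp\big(CL(\log\gamma+\Psi(\Theta))\big)\essinf_Wu,
\]
and \eqref{LPsi} completes the proof.
\end{proof}

For the H\"older exponent we use Proposition~\ref{growth} directly, which avoids the factor $\log\gamma$.

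\begin{theorem}[H\"older continuity]\label{Holder}
Let $u\in DG_p(\Omega\times I;\gamma,\kappa)$, $Q_R(x,t)\subset\Omega\times I$ and $0<r\le R$. Then
\[
\essosc_{Q_r(x,t)}u\le2\Big(\frac rR\Big)^\alpha\essosc_{Q_R(x,t)}u,\qquad\alpha=\exp\big(-C\gamma^{\frac1{p-1}}\big).
\]
Consequently $u$ has a representative which is locally H\"older continuous, with exponent $\alpha$ in space and $\alpha/p$ in time.
\end{theorem}

\begin{proof}
We use normalized time. Let $5\Lambda\rho\le R$, and let $m_-$ and $m_+$ be the essential infimum and supremum of $u$ in $Q_{5\Lambda\rho}(x,t)$. We may assume that $0<m_+-m_-<\infty$. The functions $u-m_-$ and $m_+-u$ are nonnegative members of $DG_p^-$ in this cylinder. One of them is at least $(m_+-m_-)/2$ on half of $Q_\rho(x,t-2\rho^p)$. Proposition~\ref{growth} with $\Theta=2$ yields
\[
\essosc_{Q_\rho(x,t)}u\le(1-\tfrac12e^{-CL})\essosc_{Q_{5\Lambda\rho}(x,t)}u .
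\]
Iteration gives the estimate. Since $u$ is locally bounded by Proposition~\ref{bdd}, the last assertion follows.
\end{proof}

\begin{remark}
If $t_0+\theta\rho^p\in I$ and $D\subset\Omega\times I$, then Theorem~\ref{Harnack} gives \eqref{main} for the continuous representative. By Remark~\ref{contain}, one may thus take $c_1=\exp(C(\gamma\log\gamma+\gamma^2c_2+1/c_2))$ in \cite[Theorem 5.7]{KMMP}. For a function independent of time, the choice $\theta=1/\gamma$ gives the Harnack constant $\exp(C\gamma^{1/(p-1)}\log\gamma)$ for elliptic De Giorgi classes.
\end{remark}

\section{Sharpness of the estimates}\label{secSharp}

In this section $X=\R^n$ with Lebesgue measure, $\Lambda=\rho=1$, $(x_0,t_0)=(0,0)$ and $\Omega=B_5(0)$. The interval $I$ is arbitrary, and time is not normalized. Constants depend only on $n$ and $p$. We write $x=(x_1,x')$.

\begin{theorem}\label{sharp}
There are $\gamma_0,c,C>0$ such that the following hold for all $\gamma\ge\gamma_0$ and $\theta>0$.
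\begin{enumerate}
\item[(a)] If $n\ge2$, there are a positive continuous $u\in DG_p(\Omega\times I;\gamma,2)$ and $x\in B_1(0)$ with
\[
u(0,0)\ge\exp\Big(c\big(\gamma^{\frac1{p-1}}\log\gamma+\gamma^{\frac p{p-1}}\theta+\theta^{-\frac1{p-1}}\big)\Big)u(x,\theta).
\]
For $n=1$ the same holds without the first term.
\item[(b)] If $\varepsilon\ge C\gamma^{-1/(p-1)}$, the weak Harnack inequality with exponent $\varepsilon$ fails in $DG_p^-(D;\gamma,2)$ for every choice of the multiplicative constant.
\item[(c)] There is a continuous $u\in DG_p(\Omega\times I;\gamma,2)$ with $u(x,0)=\sgn(x_1)|x_1|^\alpha$ and $0<\alpha\le\exp(-c\gamma^{1/(p-1)})$.
\end{enumerate}
\end{theorem}

Let $\lambda$ be large, and put $\Gamma=\lambda^{p-1}$ and $\varrho_0(t)=|\Gamma t|^{1/p}$. We construct functions in the classes with constants $(C\Gamma,2)$. Taking $\lambda=(\gamma/C)^{1/(p-1)}$ then proves the theorem. For a truncation $v$, concentric balls $B_r\subset B_R\subset\Omega$ and $t_1<t_2$, consider the estimates
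\begin{gather}
\int_{B_r}v^p(\cdot,t_2)\,dx\le\int_{B_R}v^p(\cdot,t_1)\,dx+\frac{C\Gamma}{(R-r)^p}\int_{t_1}^{t_2}\!\!\int_{B_R}v^p\,dx\,dt,\label{I}\\
\int_{B_r}|\nabla v(\cdot,t)|^p\,dx\le C\Gamma\Big(\frac1{(R-r)^p}+\frac{\varrho_0(t)^{1-p}}{R-r}\Big)\int_{B_R}v^p(\cdot,t)\,dx.\label{G}
\end{gather}
We call the term containing $\varrho_0$ \emph{singular}. All our examples satisfy \eqref{I}, so assuming this estimate with initial values would not improve the results of Section~\ref{secHarnack}.

\begin{lemma}\label{criterion}
Estimates \eqref{I} and \eqref{G} imply \eqref{DG} with constants $(C\Gamma,2)$. Moreover, \eqref{I} holds if
\begin{equation}\label{T}
\int_{B_r}v^p(\cdot,t_2)\,dx\le\int_{B_R}v^p(\cdot,t_1)\,dx\quad\text{whenever }0\le\Gamma(t_2-t_1)\le\Big(\frac{R-r}5\Big)^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $r'=(r+R)/2$. Averaging \eqref{I} over $t_1\in(s_1,\tau)$ gives
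\[
\sup_{\tau<t<s_2}\int_{B_{r'}}v^p\,dx\le S:=\Big(\frac{C\Gamma}{(R-r)^p}+\frac1{\tau-s_1}\Big)\int_{s_1}^{s_2}\!\!\int_{B_R}v^p\,dx\,dt .
\]
Integrate \eqref{G}, with radii $r<r'$, over $(\tau,s_2)$. Where $\varrho_0(t)\ge\epsilon(R-r)$, the singular term is at most a multiple $C\epsilon^{1-p}$ of the other one. At the remaining times it contributes at most
\[
\frac{C\Gamma S}{R-r}\int_{\{\varrho_0<\epsilon(R-r)\}}\varrho_0^{1-p}\,dt=2pC\epsilon S .
\]
Choosing $\epsilon$ with $2pC\epsilon\le1$ proves \eqref{DG}.

For the second claim let $h=((R-r)/5)^p/\Gamma$. If $t_2-t_1\le h$, then \eqref{T} implies \eqref{I} at once. Otherwise, average \eqref{T} over initial times in $(t_2-h,t_2)$.
\end{proof}

We check \eqref{G} on lines. Let $\phi\in C^1$ be increasing and $v=(\phi-k)_+$. If $\phi'(y+h)\ge\phi'(y)/e$ for $0\le h\le h_0$, then
\begin{equation}\label{point}
v'(y)\le e\,v(y+h_0)/h_0 .
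\end{equation}
If this holds for a.e.\ $y\in(a,b)$ with the same $h_0\le s$, then
\begin{equation}\label{line}
\int_a^b|v'|^p\,dy\le\Big(\frac e{h_0}\Big)^{p-1}v(b+s)^p\le\Big(\frac e{h_0}\Big)^{p-1}\frac1s\int_{b+s}^{b+2s}v^p\,dy .
\end{equation}
We apply \eqref{line} on chords of $B_r$, with $s=(R-r)/2\le5/2$, and integrate over parallel chords. The choice $h_0=\min\{s,1/\lambda\}$ gives \eqref{G}, for the derivative along the chords, without the singular term. Any $h_0\ge\min\{s,\varrho_0(t)/(2\lambda)\}$ gives it with the singular term.

In the rest of the section, $0\le\eta\le1$ is a $1/(R-r)$-Lipschitz function equal to $1$ on $B_r$ and to $0$ outside $B_R$.

\begin{lemma}\label{plus}
Let $u=\exp(Ax_1+\omega(x',t))$, where $A>0$ and $\omega$ is locally Lipschitz, with $|\nabla\omega|\le A\Gamma^{1/p}$ and $\partial_t\omega\le A^p\Gamma$. Then $v=(u-k)_+$ satisfies \eqref{I}, and \eqref{G} without the singular term.
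\end{lemma}

\begin{proof}
We have $\partial_1(vu^{p-1})\ge Au^p{\bf 1}_{\{u>k\}}$. Multiplying by $\eta^p$, integrating by parts and using H\"older's inequality, we get
\[
A^p\int_{\{u>k\}}u^p\eta^p\,dx\le p^p\int v^p|\nabla\eta|^p\,dx .
\]
Since $|\nabla u|\le2A\Gamma^{1/p}u$, this gives \eqref{G}. Next, $w=v^{p-1}u$ satisfies
\[
A^p\int w\,\eta^p\,dx\le p^p\int v^p|\nabla\eta|^p\,dx .
\]
For $k\ge0$ this follows from $v\le u$. For $k<0$ we have $\partial_1w\ge Aw$, so the same integration by parts gives $A^p\int w\eta^p\le p^p\int w|\nabla\eta|^p$, and $w\le v^p$. Therefore
\[
\frac d{dt}\int v^p\eta^p\,dx=p\int w\,\partial_t\omega\,\eta^p\,dx\le p^{p+1}\Gamma\int v^p|\nabla\eta|^p\,dx,
\]
and \eqref{I} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For (a) it suffices to treat each of the three terms separately.

\emph{Step 1: the term $\gamma^{p/(p-1)}\theta$.} Let $u=\exp(\lambda(x_1-\Gamma t))$. Lemma~\ref{plus} covers $(u-k)_+$. For $(u-k)_-$, apply \eqref{line} to $-u$ as a function of $-x_1$, with $h_0=\min\{s,1/\lambda\}$. Condition \eqref{T} holds because $u(\cdot,t_2)$ is a translate of $u(\cdot,t_1)$ by $\Gamma(t_2-t_1)\le(R-r)/5$. Finally, $u(0,0)/u(0,\theta)=\exp(\lambda^p\theta)$.

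\emph{Step 2: the term $\theta^{-1/(p-1)}$.} Let $u=\exp(Ax_1+C_2A^pt)$, where $A>0$ and $C_2=C_2(p)$ is chosen below. For $\Gamma\ge C_2$, Lemma~\ref{plus} covers $(u-k)_+$. Let $k>0$, $v=(u-k)_-$ and $F=u^pv/k$. On $\{u<k\}$ we have $\partial_1F=A((p+1)F-u^p)$. Hence
\[
\mathcal E:=\int|\nabla v|^p\eta^p\,dx=A^p\int_{\{u<k\}}u^p\eta^p\,dx=(p+1)A^p\int F\eta^p\,dx+pA^{p-1}\int F\eta^{p-1}\partial_1\eta\,dx .
\]
Let $\epsilon=1/(2p+2)$. Distinguishing the cases $v\le\epsilon k$ and $v>\epsilon k$, we see that $F\le\epsilon u^p+\epsilon^{1-p}v^{p-1}u$ on $\{u<k\}$. Also $F\le u^{p-1}v$. Using the first bound in the first integral, and the second bound with Young's inequality in the other, we obtain
\[
\mathcal E\le pC_2A^p\int v^{p-1}u\,\eta^p\,dx+C\int v^p|\nabla\eta|^p\,dx,\qquad pC_2:=4(p+1)\epsilon^{1-p}.
\]
The first term on the right equals $-\frac d{dt}\int v^p\eta^p\,dx$. Integration in time gives \eqref{I} with $\int_{t_1}^{t_2}\!\int_{B_r}|\nabla v|^p$ added to its left side. Averaging over $t_1$ gives \eqref{DG} with $\kappa=2$. For $A=(4C_2\theta)^{-1/(p-1)}$ we have $u(0,0)/u(-e_1/2,\theta)=e^{A/4}$.

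\emph{Step 3: the term $\gamma^{1/(p-1)}\log\gamma$, and part} (b). For $\delta>0$ let
\[
\varrho(t)=(\Gamma|t|+\delta^p)^{1/p},\qquad w_\delta=(|x_n|+\varrho(t))^{-\lambda},
\]
and, if $n\ge2$, let $u_\delta=e^{\lambda x_1}w_\delta$. We claim that the negative truncations of both functions satisfy \eqref{G} and \eqref{T}, uniformly in $\delta$.

For the $x_n$-derivative, apply \eqref{line} to minus the function, on each of the half-lines $\pm x_n>0$, with $h_0=\min\{s,\varrho(t)/(2\lambda)\}$. The $x_1$-derivative of $u_\delta$ is treated as in Step 1. For \eqref{T}, let $h=(\Gamma(t_2-t_1))^{1/p}\le(R-r)/5$. Then $\varrho(t_2)\le\varrho(t_1)+h$, and so
\[
v(x,t_2)\le v(x+h\sgn(x_n)e_n,\,t_1).
\]
The map $x\mapsto x+h\sgn(x_n)e_n$ is injective, preserves measure, and sends $B_r$ into $B_R$. This proves the claim.

If $\lambda\varepsilon\ge p+1$, then $\iint_{Q_1(0,0)}w_\delta^\varepsilon\to\infty$ as $\delta\to0$, while $\inf_Ww_\delta\le2^\lambda$. This proves (b).

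Now let $n\ge2$ and $\delta=\Gamma^{-1/p}$. The function $\omega=\log w_\delta$ satisfies $|\nabla\omega|\le\lambda/\delta=\lambda\Gamma^{1/p}$ and $|\partial_t\omega|\le\lambda\Gamma/\delta^p=\lambda^p\Gamma$. So Lemma~\ref{plus} covers $(u_\delta-k)_+$. Since
\[
\frac{u_\delta(0,0)}{u_\delta(e_n/2,\theta)}\ge\Big(\frac{\Gamma^{1/p}}2\Big)^\lambda\ge\exp(c\lambda\log\lambda),
\]
the proof of (a) is complete.

\emph{Step 4: part} (c). As in \cite{Guerra}, we use a homogeneous function with an odd, exponentially flat profile. Let $\alpha=\lambda/(e^\lambda-1)\le e^{-\lambda/2}$, and let $f$ be the odd function with
\[
f(\xi)=\frac{1-e^{-\lambda\xi}}{1-e^{-\lambda}}\quad(0\le\xi\le1),\qquad f(\xi)=\xi^\alpha\quad(\xi\ge1).
\]
The choice of $\alpha$ makes $f$ continuously differentiable. We have $f'>0$ and $|(\log f')'|\le\lambda$. Furthermore $|\alpha f-\xi f'|\le f'$. Indeed, the left side vanishes for $\xi\ge1$, while on $[0,1]$ both $\alpha f$ and $\xi f'$ lie in $[0,f']$, because $f'\ge\alpha$ there. The function
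\[
U(y,\varrho)=\varrho^\alpha f(y/\varrho)\quad(\varrho>0),\qquad U(y,0)=\sgn(y)|y|^\alpha,
\]
is continuous and satisfies $|\partial_\varrho U|\le\partial_yU$. Consequently
\begin{equation}\label{cone}
U(y,\varrho_2)\le U(y+|\varrho_2-\varrho_1|,\varrho_1).
\end{equation}
Let $u(x,t)=U(x_1,\varrho_0(t))$. For $(u-k)_+$, condition \eqref{T} follows from \eqref{cone}, since $|\varrho_0(t_2)-\varrho_0(t_1)|\le(\Gamma(t_2-t_1))^{1/p}$. Estimate \eqref{G} follows from \eqref{line} with $h_0=\min\{s,\varrho_0(t)/\lambda\}$. The negative truncations are covered by oddness in $x_1$. Lemma~\ref{criterion} completes the proof.
\end{proof}

The examples in Steps 3 and 4 have time independent versions in higher dimensions.

\begin{prop}\label{stationary}
All truncations of the following functions satisfy \eqref{G} without the singular term:
\[
U(x_1,|x'|)\quad\text{if }n>p,\qquad\quad e^{\lambda x_1}(|x'|+\Gamma^{-1/p})^{-\lambda}\quad\text{if }n\ge p+1 .
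\]
\end{prop}

\begin{proof}
For the first function it suffices to consider $v=(u-k)_+$, and we have $|\nabla v|\le2\partial_1v$. Let $K=(a,a+s)\times K'$ be a cube of side $s$, and let $\widetilde K=K+(n+2)se_1$. By the first inequality in \eqref{line},
\[
\int_a^{a+s}|\partial_1v|^p\,dx_1\le C(s^{1-p}+\Gamma|x'|^{1-p})\,v(a+2s,x')^p,\qquad x'\in K'\setminus\{0\}.
\]
By \eqref{cone}, $v(a+2s,x')\le\inf_{\widetilde K}v$. Since $n>p$, we have $\int_{K'}|x'|^{1-p}\,dx'\le Cs^{n-p}$. Hence $\int_K|\nabla v|^p\le C\Gamma s^{-p}\int_{\widetilde K}v^p$. Now sum over the cubes meeting $B_r$ in a grid with $s=(R-r)/(2n+2)$.

For the second function, Lemma~\ref{plus} covers the positive truncations. The $x_1$-derivative of $v=(u-k)_-$ is treated as in Step 1. For fixed $x_1$, the function $v$ is nondecreasing in $\varrho=|x'|$. Take a ball $B'_s(y)\subset\R^{n-1}$, and let $m$ be the value of $v$ at radius $|y|+2s$. By \eqref{point}, $\partial_\varrho v\le2e\lambda m/\min\{s,\varrho\}$ for $\varrho\le|y|+s$. The sphere of radius $\varrho$ meets $B'_s(y)$ in a set of area at most $C\min\{s,\varrho\}^{n-2}$. As $n-2\ge p-1$,
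\[
\int_{B'_s(y)}|\nabla_{x'}v|^p\,dx'\le C\Gamma m^{p-1}s^{n-1-p}\int_0^{|y|+s}\partial_\varrho v\,d\varrho\le C\Gamma m^ps^{n-1-p}\le\frac{C\Gamma}{s^p}\int_{B'_{4s}(y)}v^p\,dx' .
\]
The last step holds because $v\ge m$ on a ball of radius $s$ inside $B'_{4s}(y)$. Cover each section of $B_r$ by such balls, with $s=(R-r)/4$ and bounded overlap of the dilates, and integrate in $x_1$.
\end{proof}

\begin{remark}
For $p=2$, estimate \eqref{I} and estimate \eqref{G} without the singular term imply \cite[Definition 3.1]{KMMP} with constant $C\Gamma$. The case $\alpha=1$ of that definition follows by adding them, the case $\alpha=0$ by averaging over the initial time, and the other cases by taking convex combinations. This applies to the function in Step 1 and to those in Proposition~\ref{stationary}. Hence, for fixed $c_2$ and large $\gamma$, the best constant in \cite[Theorem 5.7]{KMMP} satisfies $c\gamma^2\le\log c_1\le C\gamma^2$ in every $\R^n$. In $\R^3$, the H\"older exponent $\exp(-C\gamma)$ and the term $\gamma\log\gamma$ are optimal for that class as well. Proposition~\ref{stationary} also shows that the constant $\exp(C\gamma^{1/(p-1)}\log\gamma)$ is optimal for the elliptic classes when $n\ge p+1$.
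\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{BG} E. Bombieri and E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, Invent. Math. 15 (1972), 24--46.

\bibitem{Dib} E. DiBenedetto, Harnack estimates in certain function classes, Atti Sem. Mat. Fis. Univ. Modena 37 (1989), 173--182.

\bibitem{DG} E. DiBenedetto and U. Gianazza, Some properties of De Giorgi classes, Rend. Istit. Mat. Univ. Trieste 48 (2016), 245--260.

\bibitem{DT} E. DiBenedetto and N. S. Trudinger, Harnack inequalities for quasi-minima of variational integrals, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 295--308.

\bibitem{EK} T. Elenius and J. Kinnunen, Doubling measures, Poincar\'e inequalities and parabolic Harnack inequalities for a doubly nonlinear equation, arXiv:2605.27665.

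\bibitem{GV} U. Gianazza and V. Vespri, Parabolic De Giorgi classes of order $p$ and the Harnack inequality, Calc. Var. Partial Differential Equations 26 (2006), 379--399.

\bibitem{Giusti} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{Guerand} J. Guerand, Quantitative regularity for parabolic De Giorgi classes, arXiv:1903.07421.

\bibitem{Guerra} A. Guerra, On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory, arXiv:2606.28244.

\bibitem{HK} P. Haj\l asz and P. Koskela, Sobolev met Poincar\'e, Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{Hei} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{IS} C. Imbert and L. Silvestre, An introduction to fully nonlinear parabolic equations, in \emph{An Introduction to the K\"ahler--Ricci Flow}, Lecture Notes in Math. 2086, Springer, 2013.

\bibitem{KMMP} J. Kinnunen, N. Marola, M. Miranda Jr. and F. Paronetto, Harnack's inequality for parabolic De Giorgi classes in metric spaces, Adv. Differential Equations 17 (2012), 801--832. Numbering as in arXiv:1106.5356.

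\bibitem{KS} J. Kinnunen and N. Shanmugalingam, Regularity of quasi-minimizers on metric spaces, Manuscripta Math. 105 (2001), 401--423.

\bibitem{KrS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Liao} N. Liao, Remarks on parabolic De Giorgi classes, arXiv:2004.14324.

\bibitem{MM} N. Marola and M. Masson, On the Harnack inequality for parabolic minimizers in metric measure spaces, arXiv:1301.3765.

\bibitem{MS} M. Masson and J. Siljander, H\"older regularity for parabolic De Giorgi classes in metric measure spaces, Manuscripta Math. 142 (2013), 187--214.

\bibitem{Moser} J. Moser, On a pointwise estimate for parabolic differential equations, Comm. Pure Appl. Math. 24 (1971), 727--740.

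\bibitem{Wang} G. L. Wang, Harnack inequalities for functions in De Giorgi parabolic class, Lecture Notes in Math. 1306, Springer, 1988, 182--201.

\end{thebibliography}

\end{document}
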